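\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\scatt}{a_{\mathrm{sc}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dvol}{\,\mathrm{dvol}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title{Global solvability and convergence of coupled Gaussian dynamics\\
for Bose-Einstein condensates with long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rau, Main, and Wunner reduced the Gross-Pitaevskii equation with long-range
interactions to dynamical equations for the amplitudes and widths of $N$ coupled
Gaussians. These equations involve a matrix that can become singular, and the
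evidence for their convergence has been numerical. We prove two results for the
unregularized equations in three dimensions, including dipolar and monopolar
interactions and both signs of the scattering length. First, for every $N$ and
almost every initial condition, the solution exists as long as its kinetic energy
stays bounded. In the stable regime it therefore exists for all times. Second,
let the initial state be drawn from the Liouville measure on any energy-norm ball.
As $N\to\infty$ the variational solution then converges to the exact one on
compact time intervals before collapse, and the probability of exceeding a given
error decays faster than any exponential in $N$. An example shows that the
exceptional initial conditions cannot be removed from this statement.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Since the condensation of chromium atoms \cite{Griesmaier}, long-range forces have
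been a standard part of the mean-field theory of Bose gases. In scaled units the
condensate wave function obeys the extended Gross-Pitaevskii equation (GPE)
\begin{equation}
\label{eq:gpe}
 \ii\,\partial_t u=H_0u+F(u),\qquad
 H_0=-\Delta+\sum_{\alpha=1}^3\gamma_\alpha^2x_\alpha^2,\qquad
 F(u)=\bigl(8\pi\scatt|u|^2+W*|u|^2\bigr)u .
\end{equation}
Dipolar condensates have $W=W_{\rm d}=(1-3x_3^2/|x|^2)/|x|^3$, and monopolar
condensates have $W=-2/|x|$. The mean-field energy is
\begin{equation}
 E(u)=\langle u,H_0u\rangle+U(u),\qquad U(u)=\tfrac12\langle u,F(u)\rangle .
\end{equation}

Equation \eqref{eq:gpe} is usually solved on a grid \cite{Ronen} or approximated
with a single Gaussian \cite{Perez}. Following Heller \cite{Heller}, Rau, Main, and
Wunner \cite{RMW} used the ansatz
\begin{equation}
\label{eq:ansatz}
 \psi=\sum_{k=1}^N\exp\bigl[\ii\,(a_1^kx_1^2+a_2^kx_2^2+a_3^kx_3^2+\gamma^k)\bigr],
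 \qquad \operatorname{Im}a_\alpha^k>0 .
\end{equation}
For the vector $\bm z$ of the $4N$ complex parameters, McLachlan's principle
\cite{McLachlan} gives
\begin{equation}
\label{eq:tdvp}
 \ii\sum_b K_{ab}\,\dot z_b=\Bigl\langle\frac{\partial\psi}{\partial z_a},\,H_0\psi+F(\psi)\Bigr\rangle,
 \qquad
 K_{ab}=\Bigl\langle\frac{\partial\psi}{\partial z_a},\frac{\partial\psi}{\partial z_b}\Bigr\rangle .
\end{equation}
The derivation of these equations and the evaluation of their integrals are the
main result of Ref.~\cite{RMW}. In computations, a few Gaussians reproduce
stationary states and Bogoliubov frequencies well \cite{RMW2,Kreibich}.

Two basic questions remain. The first is whether Eq.~\eqref{eq:tdvp} can be solved
beyond a short time, since $K$ is singular when an amplitude vanishes or two
Gaussians coincide. This is the matrix singularity problem \cite{Kay}. The known
remedies change the equations, by constraints \cite{Fabcic}, Tikhonov
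regularization \cite{FLLN}, residual minimization in discrete time
\cite{Kvaal,deLeon}, or inertia \cite{Raviola}. Collisions of Gaussians in static
problems are treated in Ref.~\cite{Fernandez}.

The second question is whether $\psi$ converges to $u$ as $N\to\infty$. Good
approximability of wave functions by Gaussians \cite{Scholz} does not settle this,
because the time derivative must also be close to the tangent space along the
unknown variational trajectory. Lubich's quasi-optimality theorem \cite{Lubich}
needs a curvature bound, which is not available here. The closest general results
are those of Feischl, Lasser, Lubich, and Nick \cite{FLLN} and of de Le\'on and
Lasser \cite{deLeon}. They bound the error by the residual of the computed
trajectory or, in Ref.~\cite{FLLN}, by the worst residual over all parameters near
the exact solution. They do not show that these residuals become small as $N$
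grows. Error bounds for a single Gaussian are known in the semiclassical limit
\cite{LasserLubich,Curely}. We are not aware of a published answer to either
question for Eq.~\eqref{eq:tdvp} with $N>1$.

We answer both questions for the unmodified equations. Theorem~\ref{thm:exist}
shows that almost no trajectory breaks down for any reason other than a diverging
kinetic energy. Theorem~\ref{thm:conv} shows that the dynamics converges to that of
the GPE for all initial conditions outside a superexponentially small fraction of
phase space. No smallness of the interaction, of the data, or of the time interval
is assumed.

Both proofs rest on Liouville's theorem. Its use to exclude singularities goes back
to celestial mechanics \cite{Saari,Aizenman}, and we compute volumes with the
formula of Duistermaat and Heckman \cite{DH,PratoWu}. The new ingredients are a
completeness criterion for Gaussian tangent spaces and two volume estimates. The
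$N$-Gaussian states near any given wave function fill a volume of at least
$C^{-N}N^{-16N/3}$. The states with an incomplete tangent space fill a volume that
is smaller by more than any exponential factor. A volume-preserving flow cannot
carry much of the first set into the second.

Section~\ref{sec:tdvp} describes the Hamiltonian structure of
Eq.~\eqref{eq:tdvp}, and Sec.~\ref{sec:volumes} contains the volume estimates.
Solvability is proved in Sec.~\ref{sec:exist} and convergence in
Sec.~\ref{sec:conv}. Section~\ref{sec:conclusion} states what remains open.

\section{Time-dependent variational principle}
\label{sec:tdvp}

\subsection{Interactions and function spaces}

Like the ansatz \eqref{eq:ansatz}, all wave functions in this paper are even in
each coordinate. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_p$ for the
$L^p$ norm. The energy space $\Sigma$ has the norm
\begin{equation}
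 \|\psi\|_\Sigma^2=\langle\psi,h\psi\rangle=\|\nabla\psi\|^2+\|x\psi\|^2,
 \qquad h=-\Delta+|x|^2 .
\end{equation}
It embeds compactly in $L^2$ and continuously in $L^6$. The operators
$\ee^{\ii tH_0}$ are bounded on $\Sigma$, uniformly for bounded $t$. The letter $C$
denotes positive constants whose value may change from line to line.

We allow any $\gamma_\alpha\ge0$, any real $\scatt$, and any kernel
\begin{equation}
 W=\kappa W_{\rm d}+W_1+W_\infty,\qquad \kappa\in\mathbb R,\quad
 W_1\in L^1,\quad W_\infty\in L^\infty,
\end{equation}
with $W_1$ and $W_\infty$ real and even in each coordinate. This includes
$\pm|x|^{-s}$ for $0<s<3$. Convolution with $W_{\rm d}$ is bounded on $L^2$ and
$L^3$. Put $F_2(\psi)=(W_\infty*|\psi|^2)\psi$ and $F_1=F-F_2$. For
$\|\psi\|_\Sigma,\|u\|_\Sigma\le R$, the H\"older and Sobolev inequalities give
\begin{subequations}
\label{eq:F}
\begin{gather}
 \|F(\psi)\|\le CR^3,\qquad |U(\psi)-U(u)|\le CR^{15/4}\|\psi-u\|^{1/4},
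 \label{eq:Fa}\\
 \|F_1(\psi)-F_1(u)\|_{4/3}\le CR^2\|\psi-u\|_4,\qquad
 \|F_2(\psi)-F_2(u)\|\le CR^2\|\psi-u\| .
 \label{eq:Fb}
\end{gather}
\end{subequations}
We use the standard local theory of the GPE \cite{Cazenave,CMS}. Each initial
value in $\Sigma$ has a maximal solution, which is continuous in $\Sigma$ and
conserves norm and energy. It exists as long as $\|u\|_\Sigma$ stays bounded, and
it depends continuously on the initial value on compact time intervals.

\subsection{Dynamical equations}

Let $\mathbb D$ be the open unit disc. For $w\in\mathbb D^3$ define
\begin{equation}
 g_w(x)=\prod_{\alpha=1}^3\frac{\pi^{-1/4}}{\sqrt{1+w_\alpha}}
 \exp\Bigl(-\frac{1-w_\alpha}{1+w_\alpha}\,\frac{x_\alpha^2}{2}\Bigr).
\end{equation}
After a holomorphic change of parameters, which leaves Eq.~\eqref{eq:tdvp}
invariant, the ansatz reads
\begin{equation}
 \psi=\sum_{k=1}^Nc_k\,g_{w_k},\qquad
 \bm z=(c_k,w_k)_{k=1}^N\in\Omega=(\mathbb C\times\mathbb D^3)^N .
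\end{equation}
For $j\in\mathbb N_0^3$ let $e_j$ be the normalized Hermite function of order
$2j$. Then $he_j=\lambda_je_j$ with $\lambda_j=4|j|+3$. The generating function of
the even Hermite polynomials gives
\begin{equation}
\label{eq:expansion}
 g_w=\sum_j\nu_j\,w^je_j,\qquad
 \nu_j^2=\prod_\alpha\binom{2j_\alpha}{j_\alpha}4^{-j_\alpha},\qquad
 \|g_w\|^2=\prod_\alpha(1-|w_\alpha|^2)^{-1/2}.
\end{equation}
In particular, finite sums of Gaussians are dense in $\Sigma$. The sequence
$\binom{2m}{m}4^{-m}\sqrt{1+m}$ decreases from $1$ to $\pi^{-1/2}$. Hence
\begin{equation}
\label{eq:nu}
 \frac1{8[j]}\le\nu_j^2\le\frac1{[j]},\qquad
 [j]:=\prod_\alpha(1+|j_\alpha|)^{1/2}.
\end{equation}

Let $\TT$ be the span of the $4N$ vectors $g_{w_k}$ and $\partial_\alpha g_{w_k}$,
where $\partial_\alpha=\partial/\partial w_\alpha$, and let $P$ be the orthogonal
projection onto $\TT$. To each $\theta\in L^2$ we attach the holomorphic function
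$b(w)=\langle\theta,g_w\rangle=\sum_jb_jw^j$. This is an antilinear isometry onto
the space $\mathcal H$ with norm
\begin{equation}
 \|b\|_{\mathcal H}^2=\sum_j|b_j|^2\nu_j^{-2},
\end{equation}
and it sends $e_j$ to $\nu_jw^j$. A vector $\theta$ is orthogonal to $\TT$ exactly
when $b$ and its gradient vanish at $w_1,\dots,w_N$.

Polynomials can take arbitrary values and gradients at distinct points. Therefore
$K$ is positive definite exactly on
\begin{equation}
 \Omega^\circ=\{\bm z\in\Omega:\ c_k\ne0,\ w_k\ne w_l\text{ for }k\neq l\},
\end{equation}
and there $\TT$ is the tangent space of the ansatz. By a \emph{variational
solution} we mean a solution of Eq.~\eqref{eq:tdvp} in $\Omega^\circ$. The vector
field is smooth there, so each initial point has a unique maximal solution on an
interval $[0,T_*)$. The space $\TT$ is also spanned by the $g_{w_k}$ and
$x_\alpha^2g_{w_k}$. It thus contains $\psi$, $|x|^2\psi$, and $H_0\psi$, and
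Eq.~\eqref{eq:tdvp} becomes
\begin{equation}
\label{eq:proj}
 \ii\dot\psi=H_0\psi+PF(\psi).
\end{equation}

\subsection{Conservation laws and Liouville measure}

The right-hand side of Eq.~\eqref{eq:tdvp} is $\partial E/\partial\bar z_a$, and
$K$ is the complex Hessian of $\|\psi\|^2$. The system is therefore Hamiltonian
\cite{Kramer}. It conserves $\|\psi\|$, the energy $E$, and the Liouville measure
\begin{equation}
 \mathrm{dvol}=\frac1{N!}\det K(\bm z)\,\dd^{8N}\bm z .
\end{equation}
Since $|x|^2\psi\in\TT$ and $\langle|x|^2\psi,F(\psi)\rangle$ is real, we also have
$\frac{\dd}{\dd t}\|x\psi\|^2=4\operatorname{Im}\langle x\psi,\nabla\psi\rangle$,
and so
\begin{equation}
\label{eq:virial}
 \|x\psi(t)\|\le\|x\psi(0)\|+2\int_0^t\|\nabla\psi(s)\|\,\dd s .
\end{equation}

The unitary group $\ee^{\ii tH_0}$ maps Gaussians to Gaussians. It acts on
$\Omega^\circ$ by holomorphic isometries of the metric $K$. In the interaction
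picture $\phi(t)=\ee^{\ii tH_0}\psi(t)$ we thus obtain
\begin{equation}
\label{eq:int}
 \ii\dot\phi=P_\phi\,\ee^{\ii tH_0}F(\psi),
\end{equation}
where $P_\phi$ is the tangent projection at $\phi$. This flow preserves the
Liouville measure as well. Identifying states with their parameters, we have for
every measurable $G\ge0$
\begin{equation}
\label{eq:liouville}
 \int_{\{T_*>t\}}G(\phi(t))\dvol(\bm z(0))\le\int_{\Omega^\circ}G\dvol .
\end{equation}

\section{Calculation of phase-space volumes}
\label{sec:volumes}

The results of this section depend only on the ansatz and not on the Hamiltonian.
Constants $C$, $C_0$, and $C_1$ are absolute here.

\subsection{A general upper bound}

For a positive integer $p$, let the circle act on $\Omega$ by
$c_k\mapsto\ee^{\ii p\vartheta}c_k$ and $w_k\mapsto\ee^{4\ii\vartheta}w_k$. For an
invariant real function $q$, write $q''$ for its complex Hessian and put
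\begin{equation}
 \mu_q=\sum_k\Bigl(p\,c_k\frac{\partial q}{\partial c_k}
 +4\sum_\alpha w_{k\alpha}\frac{\partial q}{\partial w_{k\alpha}}\Bigr).
\end{equation}

\begin{lemma}
\label{lem:DH}
Let $q$ be smooth and invariant on $\Omega$, with $q''\ge0$ and $\mu_q\ge0$. Then,
for $\beta>0$,
\begin{equation}
\label{eq:DH}
 \int_\Omega\ee^{-\beta\mu_q}\det q''\;\dd^{8N}\bm z
 \le\Bigl(\frac\pi\beta\Bigr)^{4N}\frac1{(64p)^N}.
\end{equation}
\end{lemma}

\begin{proof}
We use the Duistermaat-Heckman formula in the following form \cite{DH,PratoWu}.
Let a circle act on a connected symplectic manifold of dimension $2n$ with a
proper moment map $\mu/2\ge0$. Suppose that there is a single fixed point, with
$\mu=0$ and positive weights $p_1,\dots,p_n$. Then
$\int\ee^{-\beta\mu}\omega^n/n!=\prod_a\pi/(\beta p_a)$.

Let $q_0=\sum_k|c_k|^2-\sum_{k,\alpha}\log(1-|w_{k\alpha}|^2)$. Then $q_0''>0$, and
\[
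 \mu_{q_0}=p\sum_k|c_k|^2+4\sum_{k,\alpha}\frac{|w_{k\alpha}|^2}{1-|w_{k\alpha}|^2}
\]
is proper on $\Omega$. For $s>0$, the form
$\omega=\frac\ii2\partial\bar\partial(q+sq_0)$ is symplectic and has the proper
moment map $(\mu_q+s\mu_{q_0})/2$. The only fixed point is $\bm z=0$. It has $N$
weights equal to $p$ and $3N$ weights equal to $4$. Hence Eq.~\eqref{eq:DH} holds
with equality for $q+sq_0$. Fatou's lemma for $s\to0$ proves the claim.
\end{proof}

For an integer $\Lambda\ge0$ we choose
\[
 p=3+\Lambda,\qquad A=h(h+\Lambda)^{-1},\qquad q=\langle\psi,A\psi\rangle .
\]
By Eq.~\eqref{eq:expansion} the circle acts on $\psi$ as
$\ee^{\ii\vartheta(h+\Lambda)}$. Hence
$\mu_q=\langle\psi,A(h+\Lambda)\psi\rangle=\|\psi\|_\Sigma^2$. Moreover
$\det q''=\det K\,\det_\TT A$, where $\det_\TT A$ is the determinant of $PAP$ on
$\TT$. With $\beta=4N/R^2$ and $N!\ge(N/\ee)^N$, Lemma~\ref{lem:DH} yields
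\begin{equation}
\label{eq:master}
 \int_{\|\psi\|_\Sigma\le R}{\det}_\TT A\dvol
 \le\Bigl(\frac{CR^8}{(3+\Lambda)N^5}\Bigr)^N .
\end{equation}
The case $\Lambda=0$ shows that bounded subsets of $\Sigma$ have finite Liouville
volume.

\subsection{Completeness of the tangent space}

The next lemma is a statement of M\"untz type. If $\TT$ overlaps with even one
oscillator state that is highly excited in all three directions, then it nearly
contains the low-lying states.

\begin{lemma}
\label{lem:muntz}
For every multi-index $i$ and all $\tau,\eta>0$ there is $J$, independent of $N$
and $\bm z$, with the following property. If $\|(1-P)e_i\|\ge\tau$, then
$\|Pe_j\|^2\le\eta$ for all $j$ with $\min_\alpha j_\alpha\ge J$.
\end{lemma}

\begin{proof}
Suppose not. Then there are tangent projections $P_n$ and indices $j_n$, with
smallest entry $J_n\to\infty$, such that $\|(1-P_n)e_i\|\ge\tau$ and
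$\|P_ne_{j_n}\|^2>\eta$. Let $b_n\in\mathcal H$ correspond to the normalized vector
$(1-P_n)e_i$. Its $i$th Taylor coefficient has modulus at least $\nu_i\tau$.

Since $\nu_j\to0$ as $|j|\to\infty$, the space $\mathcal H$ embeds compactly in
$L^2(\mathbb T^3)$, where $\mathbb T^3$ is the torus $|w_\alpha|=1$ with its
normalized measure. Along a subsequence, $b_n\to b$ in $L^2(\mathbb T^3)$, and
$b\ne0$. A nonzero function of the Hardy space $H^2(\mathbb D^3)$ is nonzero almost
everywhere on $\mathbb T^3$ \cite{Rudin}. The multiples of $b$ by trigonometric
polynomials are therefore dense in $L^2(\mathbb T^3)$. Fix a trigonometric
polynomial $f$ for which $\|bf-1\|_{L^2(\mathbb T^3)}$ is small, and write
$b_nf-1=\sum_{m\in\mathbb Z^3}r_{n,m}w^m$. From Eq.~\eqref{eq:nu} and
$[m+m']\le[m][m']$ we get
\begin{equation}
\label{eq:rn}
 \sum_m[m]\,|r_{n,m}|^2\le C_f\qquad\text{for all }n .
\end{equation}

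For large $n$, $w^{j_n}f$ is a polynomial. Hence $\nu_{j_n}w^{j_n}fb_n$ lies in
$\mathcal H$ and vanishes with its gradient wherever $b_n$ does. It thus represents
a vector orthogonal to the range of $P_n$. Comparing this vector with $e_{j_n}$
gives
\begin{equation}
\label{eq:Pe}
 \|P_ne_{j_n}\|^2\le\sum_m|r_{n,m}|^2\,\frac{\nu_{j_n}^2}{\nu_{j_n+m}^2}.
\end{equation}
By Eq.~\eqref{eq:nu},
\[
 \frac{\nu_{j_n}^2}{\nu_{j_n+m}^2}
 \le8\prod_\alpha\Bigl(1+\frac{|m_\alpha|}{1+j_{n,\alpha}}\Bigr)^{1/2}
 \le C\bigl(1+J_n^{-1/2}[m]\bigr).
\]
For the last step, either all three fractions are at most $1$, or one of the
brackets is at most $2|m_\alpha|/J_n$. Equations \eqref{eq:rn} and \eqref{eq:Pe}
now give
\[
 \limsup_n\|P_ne_{j_n}\|^2\le C\|bf-1\|^2_{L^2(\mathbb T^3)} .
\]
The right-hand side is below $\eta$ for a suitable $f$, which is a contradiction.
\end{proof}

\subsection{Volume of the incomplete states}

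Define
\begin{equation}
 X_N(i,\tau,R)=\{\bm z\in\Omega^\circ:\ \|\psi\|_\Sigma\le R,\ \|(1-P)e_i\|\ge\tau\}.
\end{equation}

\begin{proposition}
\label{prop:upper}
For all $i$, $\tau>0$, $R>0$, and $M\ge1$, and all sufficiently large $N$,
\begin{equation}
 \vol X_N(i,\tau,R)\le(CR^8/M)^N\,N^{-16N/3}.
\end{equation}
\end{proposition}

\begin{proof}
Take $\Lambda=\lceil MN^{1/3}\rceil$ and put $P_j=\|Pe_j\|^2$, so that
$\sum_jP_j=4N$. Jensen's inequality, applied in an orthonormal eigenbasis of $PAP$
on $\TT$, gives
\begin{equation}
\label{eq:jensen}
 -\log{\det}_\TT A\le-\operatorname{Tr}(P\log A)=\sum_jP_j\log(1+\Lambda/\lambda_j).
\end{equation}
The terms with $\lambda_j>\Lambda$ contribute at most $4N\log2$.

At most $\Lambda^3$ indices have $\lambda_j\le\Lambda$, and at most $3J\Lambda^2$
of these have an entry below $J$. On $X_N(i,\tau,R)$, Lemma~\ref{lem:muntz}
therefore gives
\[
 \sum_{\lambda_j\le\Lambda}P_j^2\le\eta^2\Lambda^3+3J\Lambda^2 .
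\]
Also,
\[
 \sum_{\lambda_j\le\Lambda}\log^2(1+\Lambda/\lambda_j)
 \le\Lambda^2\sum_{0\le m\le\Lambda/4}\log^2\Bigl(1+\frac{\Lambda}{4m+3}\Bigr)\le C\Lambda^3 .
\]
By the Cauchy-Schwarz inequality, the terms with $\lambda_j\le\Lambda$ in
Eq.~\eqref{eq:jensen} contribute at most
$C\Lambda^3(\eta^2+3J/\Lambda)^{1/2}$. Choose $\eta$ as a small multiple of
$M^{-3}$, which fixes $J$. This contribution is then at most $N$ for large $N$.
Hence $\det_\TT A\ge\ee^{-4N}$ on $X_N(i,\tau,R)$, and Eq.~\eqref{eq:master} gives
the result.
\end{proof}

\subsection{Volume of the states near a given wave function}

For $\psi_0\in\Sigma$ and $\delta>0$ define
\begin{equation}
 B_N(\psi_0,\delta)=\{\bm z\in\Omega^\circ:\ \|\psi-\psi_0\|_\Sigma\le\delta\}.
\end{equation}

\begin{proposition}
\label{prop:lower}
For all $\psi_0\in\Sigma$ and $\delta>0$, and all sufficiently large $N$,
\begin{equation}
 \vol B_N(\psi_0,\delta)\ge(\delta^8/C)^N\,N^{-16N/3}.
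\end{equation}
\end{proposition}

\begin{proof}
Choose $\ell$ Gaussians with distinct $w_k$ whose sum lies within $\delta/4$ of
$\psi_0$ in $\Sigma$. We call them the carriers. The other $N'=N-\ell$ Gaussians
will have small amplitudes and lie near a lattice. Put $n=\lceil N^{1/3}\rceil$,
$r=1-1/n$, and $\zeta=\ee^{2\pi\ii/n}$. The lattice consists of the $n^3$ points
\[
 v_m=r\,(\zeta^{m_1},\zeta^{m_2},\zeta^{m_3}),\qquad m\in\{0,\dots,n-1\}^3 .
\]
For a finite set of points $w$, let $\Gamma$ be the Gram determinant of the vectors
$g_w$ and $\partial_\alpha g_w$. Then $\det K=\Gamma\prod_k|c_k|^6$. If all
$|w_\alpha|\le1-1/(2n)$, Eqs.~\eqref{eq:expansion} and \eqref{eq:nu} give
\begin{equation}
\label{eq:norms}
 \|g_w\|^2\le Cn^{3/2},\qquad\|\partial_\alpha g_w\|^2\le Cn^{7/2},\qquad
 \|g_w\|_\Sigma^2\le Cn^{5/2}.
\end{equation}
By Hadamard's inequality, adding one such point multiplies $\Gamma$ by at most
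$Cn^{12}$.

\emph{Step 1: the lattice.} Replacing $\partial_\alpha$ by
$w_\alpha\partial_\alpha$ only decreases $\Gamma$. The unitary discrete Fourier
transform in $m$ then turns the vectors of the full lattice into
\[
 n^{3/2}\sum_{j\equiv\rho}\nu_jr^{|j|}e_j,\qquad
 n^{3/2}\sum_{j\equiv\rho}j_\alpha\nu_jr^{|j|}e_j,\qquad
 \rho\in\{0,\dots,n-1\}^3,
\]
with congruences modulo $n$. Vectors with different $\rho$ are orthogonal. For
fixed $\rho$ we project onto the four modes $j=\rho$, $\rho+(n,0,0)$,
$\rho+(0,n,0)$, and $\rho+(0,0,n)$, which again decreases the Gram determinant.
For these modes $\nu_j^2r^{2|j|}\ge n^{-3/2}/C$, and the matrix with rows
$(1,j_1,j_2,j_3)$ has determinant $n^3$. Each $\rho$ thus contributes at least
\[
 (n^3)^4\,(n^{-3/2}/C)^4\,n^6=n^{12}/C^4 .
\]
Now keep any $N'$ of the lattice points. Since $n^3\le8N$, Hadamard's inequality
for the discarded points shows that the retained ones have
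$\Gamma\ge\ee^{-CN}n^{12N'}$.

\emph{Step 2: the carriers.} Adding the carriers multiplies $\Gamma$ by the Gram
determinant $\Gamma'$ of their $4\ell$ vectors, projected onto the orthogonal
complement of the lattice vectors. Fix polynomials $f_1,\dots,f_{4\ell}$ that are
dual to the values and first derivatives at the carrier points. The functions
\[
 (w_1^n-r^n)^2f_a(w),
\]
where $w_1$ denotes the first coordinate, vanish with their gradients on the
lattice. They represent vectors $\theta_a$ orthogonal to the lattice vectors, with
$\|\theta_a\|^2=O(n^{1/2})$. The matrix of scalar products of the $\theta_a$ with
the carrier vectors tends to $\ee^{-2}$ times the identity as $n\to\infty$. Its
squared determinant is at most $\Gamma'\prod_a\|\theta_a\|^2$. Hence $\Gamma'$ is
bounded below by a constant times $n^{-2\ell}$. For large $N$ the whole
configuration therefore satisfies
\begin{equation}
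\label{eq:center}
 \Gamma\ge\ee^{-CN}n^{12N'} .
\end{equation}

\emph{Step 3: averaging.} Let $\mathcal P\subset\Omega$ be the following product of
discs. Each carrier parameter varies in a disc of fixed radius $s$ about its chosen
value. We take $s$ so small that the carriers stay distinct, their $w_k$ stay in a
compact subset of $\mathbb D^3$, and their sum stays within $\delta/2$ of $\psi_0$.
For the other Gaussians, each $w_{k\alpha}$ varies within $1/(2n)$ of its lattice
value, and
\[
 |c_k|<\sigma,\qquad\sigma^2=\delta^2n^{-11/2}/C_0 .
\]
We average over $\mathcal P$ with normalized Lebesgue measure.

The phases of the small amplitudes are independent and uniform. By
Eq.~\eqref{eq:norms}, the sum of the $N'$ small Gaussians has mean squared
$\Sigma$ norm at most $CN\sigma^2n^{5/2}$. This is at most $\delta^2/16$ for a
suitable $C_0$. By Markov's inequality, $\|\psi-\psi_0\|_\Sigma\le\delta$ on at
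least three quarters of $\mathcal P$.

For large $N$, Hadamard's inequality gives
$\det K\le D:=(C\sigma^6n^{12})^{N'}$ on $\mathcal P$. By the Cauchy-Binet formula,
$\Gamma$ is a sum of squared moduli of holomorphic functions. Thus $\log\Gamma$ is
plurisubharmonic, and its mean is at least its value at the center, which is
bounded by Eq.~\eqref{eq:center}. The mean of $\log|c|$ over any disc of radius
$\varrho$ is at least $\log\varrho-1/2$. Consequently the nonnegative function
$\log(D/\det K)$ has mean at most $C_1N$ for large $N$. By Markov's inequality,
$\det K\ge D\ee^{-4C_1N}$ on at least three quarters of $\mathcal P$.

Both conditions hold on at least half of $\mathcal P$. The Lebesgue measure of
$\mathcal P$ is
\[
 (\pi s^2)^{4\ell}\,(\pi\sigma^2)^{N'}\,\bigl(\pi/(4n^2)\bigr)^{3N'} .
\]
Distinct lattice points differ by at least $2/n$ in some coordinate. For large $N$
the $N!$ images of $\mathcal P$ under relabeling of the Gaussians are therefore
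disjoint, which cancels the factor $1/N!$ in the Liouville measure. We obtain
\[
 \vol B_N(\psi_0,\delta)\ge\ee^{-CN}(\sigma^8n^6)^{N'}
 =\ee^{-CN}\bigl(\delta^8n^{-16}/C_0^4\bigr)^{N'} .
\]
For large $N$ the last bracket is less than $1$, so $N'$ may be replaced by $N$.
Since $n\le2N^{1/3}$, the claim follows.
\end{proof}

The powers of $N$ in Propositions~\ref{prop:upper} and \ref{prop:lower} agree,
while $M$ is arbitrary. The incomplete states are thus superexponentially rare
compared with the states in any fixed ball.

\section{Solvability of the dynamical equations}
\label{sec:exist}

We now fix $N$. Constants in this section may depend on $N$ and on the bounds $R$
and $T$ introduced below.

\begin{theorem}
\label{thm:exist}
For every $N$ and Lebesgue-almost every $\bm z(0)\in\Omega^\circ$, the variational
solution satisfies
\[
 T_*=\infty\qquad\text{or}\qquad\limsup_{t\to T_*}\|\nabla\psi(t)\|=\infty .
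\]
In particular, $T_*=\infty$ almost everywhere for dipolar condensates with
$\scatt\ge1/6$ and for monopolar condensates with $\scatt\ge0$.
\end{theorem}

\begin{proof}
\emph{Step 1: one polynomial detects every breakdown.} Put
\begin{equation}
 Q(\bm z)=\prod_kc_k\prod_{k<l}(w_{k1}-w_{l1})^4 .
\end{equation}
We claim that the set $\{\|\psi\|\le R,\ |Q|\ge s\}$ is compact in $\Omega^\circ$
for $R,s>0$.

Let $S$ be the weighted shift $Se_j=(\nu_{j'}/\nu_j)e_{j'}$ with $j'=j-(1,0,0)$,
and $Se_j=0$ if $j_1=0$. By Eq.~\eqref{eq:expansion}, $\|S\|\le\sqrt2$, and $g_w$
is an eigenvector of $S$ whose eigenvalue is the first coordinate of $w$. Applying
$\prod_{l\ne k}(S-w_{l1})$ to $\psi$ removes all Gaussians except the $k$th. Hence
\begin{equation}
\label{eq:mk}
 m_k\|g_{w_k}\|\le3^{N-1}R,\qquad m_k:=|c_k|\prod_{l\ne k}|w_{k1}-w_{l1}| .
\end{equation}
Since $\|g_w\|\ge1$, every factor in
\[
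 |Q|=\prod_km_k\prod_{k<l}|w_{k1}-w_{l1}|^2
\]
is bounded above. If $|Q|\ge s$, every factor is then bounded below as well. So the
points $w_k$ stay separated, and the $|c_k|$ are bounded above and below. By
Eq.~\eqref{eq:mk} the norms $\|g_{w_k}\|$ are bounded, which keeps each $w_k$ in a
compact subset of $\mathbb D^3$. This proves the claim.

\emph{Step 2: the gradient of $Q$.} Let $|\dd Q|$ be the norm of the differential
of $Q$ in the metric $K$. Apply Lemma~\ref{lem:DH} with $p=3$, $\beta=1$, and
\[
 q=\|\psi\|^2+\log(s^2+|Q|^2).
\]
Under the circle action $Q$ is homogeneous of degree $d=3N+8N(N-1)$. The logarithm
adds a matrix of rank one to $K$, and we find
\[
 \mu_q=\|\psi\|_\Sigma^2+\frac{d\,|Q|^2}{s^2+|Q|^2},\qquad
 \det q''=\det K\,\Bigl(1+\frac{s^2|\dd Q|^2}{(s^2+|Q|^2)^2}\Bigr).
\]
On the shell $Y_s=\{\|\psi\|_\Sigma\le R,\ s\le|Q|\le2s\}$ we have
$\mu_q\le R^2+d$. The lemma thus gives $\int_{Y_s}|\dd Q|^2\dvol\le Cs^2$, with $C$
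independent of $s$. By the Cauchy-Schwarz inequality,
\begin{equation}
\label{eq:flux}
 \frac1s\int_{Y_s}|\dd Q|\dvol\le C(\vol Y_s)^{1/2}\longrightarrow0\qquad(s\to0).
\end{equation}
The limit holds because $\{\|\psi\|_\Sigma\le R\}$ has finite volume and the sets
$\{0<|Q|\le2s\}$ decrease to the empty set.

\emph{Step 3: the flux through the shell.} Let $Z$ be the set of initial points
with $T_*\le T$ and $\|\phi(t)\|_\Sigma\le R$ for all $t<T_*$. Along these
trajectories $\|\dot\phi\|\le C$, by Eqs.~\eqref{eq:Fa} and \eqref{eq:int}. Each of
them leaves every compact subset of $\Omega^\circ$, so $\inf_t|Q(\phi(t))|=0$ by
Step 1. If $|Q(\bm z(0))|>2s$, the trajectory must cross $Y_s$, and therefore
\[
 s\le C\int_0^{T_*}\bigl(\mathbf 1_{Y_s}|\dd Q|\bigr)(\phi(t))\,\dd t .
\]
Integrating over the initial points and using Eq.~\eqref{eq:liouville} gives
\[
 \vol\bigl(Z\cap\{|Q|>2s\}\bigr)\le\frac{CT}{s}\int_{Y_s}|\dd Q|\dvol .
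\]
Let $s\to0$. Since $\{Q=0\}$ is a null set, Eq.~\eqref{eq:flux} shows that
$\vol Z=0$.

If $T_*<\infty$ and $\|\nabla\psi\|$ is bounded, then $\|\psi\|_\Sigma$ and
$\|\phi\|_\Sigma$ are bounded by Eq.~\eqref{eq:virial}. The initial point then lies
in $Z$ for some integers $R$ and $T$. This proves the alternative.

Finally, the Fourier transform of $W_{\rm d}$ is at least $-4\pi/3$, so $U\ge0$ for
dipolar condensates with $\scatt\ge1/6$. For monopolar condensates with
$\scatt\ge0$, Hardy's inequality gives $U\ge-C\|\nabla\psi\|\|\psi\|^3$. In both
cases the conserved norm and energy bound $\|\nabla\psi\|$.
\end{proof}

\section{Convergence to the Gross-Pitaevskii dynamics}
\label{sec:conv}

\subsection{Statement of the result}

By Eq.~\eqref{eq:master} and Proposition~\ref{prop:lower}, the ball
$B_N(\psi_0,\delta)$ has finite and positive volume for large $N$. We draw
$\bm z(0)$ from the normalized Liouville measure on this ball, and let $u$ be the
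solution of the GPE with $u(0)=\psi(0)$. Given $R$ and $T$, let $T_R$ be the
largest time in $[0,T]$ such that $\|u\|_\Sigma\le R$ on $[0,T_R]$.

\begin{theorem}
\label{thm:conv}
Let $\psi_0\in\Sigma$, let $\delta,\varepsilon,T>0$, and let
$R\ge\|\psi_0\|_\Sigma+\delta$. Let $p_N$ be the probability that the variational
solution fails to exist on $[0,T_R]$ or fails to satisfy
\[
 \sup_{0\le t\le T_R}\|\psi(t)-u(t)\|\le\varepsilon .
\]
Then
\begin{equation}
 \lim_{N\to\infty}\frac1N\log p_N=-\infty .
\end{equation}
\end{theorem}

Shrinking the ball gives convergence to any prescribed solution, including its
kinetic energy.

\begin{corollary}
Let $u_0\in C([0,T];\Sigma)$ solve the GPE. There are sequences $\delta_N\to0$ and
$\varepsilon_N\to0$ with the following property. If $\bm z(0)$ is drawn from
$B_N(u_0(0),\delta_N)$ and $N$ is large, then with probability at least
$1-\ee^{-N}$ the variational solution exists on $[0,T]$ and
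\[
 \sup_{0\le t\le T}\|\psi(t)-u_0(t)\|_{H^1}\le\varepsilon_N .
\]
\end{corollary}

\subsection{Stability under weakly small residuals}

The residual $(1-P)F(\psi)$ need not be small in norm. The next lemma shows that it
is enough to control finitely many of its components.

\begin{lemma}
\label{lem:stab}
For all $R',T,\varepsilon>0$ there are a finite set $I$ of multi-indices and a
number $\eta>0$, both independent of $N$, with the following property. Let
$t_1\le T$. Let $\psi$ be a variational solution and $u$ a solution of the GPE on
$[0,t_1]$, with the same initial value and with
$\|\psi\|_\Sigma,\|u\|_\Sigma\le R'$. If
\begin{equation}
\label{eq:weak}
 \int_0^{t_1}\|(1-P_{\phi(t)})e_i\|\,\dd t\le\eta\qquad\text{for all }i\in I,
\end{equation}
then $\|\psi-u\|\le\varepsilon$ on $[0,t_1]$.
\end{lemma}

\begin{proof}
Suppose not. Then there are counterexamples $\psi_n,u_n$ on intervals $[0,t_n]$ for
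$I=\{|i|\le n\}$ and $\eta=1/n$. Put $\phi_n=\ee^{\ii tH_0}\psi_n$ and
$v_n=\ee^{\ii tH_0}u_n$, and extend both as constants for $t\ge t_n$. These
functions are bounded in $\Sigma$. By Eqs.~\eqref{eq:Fa} and \eqref{eq:int} they
are uniformly Lipschitz in $t$ with values in $L^2$. By the Arzel\`a-Ascoli
theorem we may assume that $t_n\to t_\infty$, and that $\phi_n\to\phi$ and
$v_n\to v$ in $C([0,T];L^2)$. After applying $\ee^{-\ii tH_0}$, the convergence
also holds in $L^4$, by interpolation with the bound in $L^6$.

For $|i|\le n$ and $t\le t_n$, Eqs.~\eqref{eq:int} and \eqref{eq:weak} give
\[
 \Bigl|\langle e_i,\phi_n(t)-\phi_n(0)\rangle
 +\ii\int_0^t\langle\ee^{-\ii sH_0}e_i,F(\psi_n(s))\rangle\,\dd s\Bigr|\le\frac{CR'^3}{n}.
\]
The same expression vanishes for $v_n$ and $u_n$. By Eq.~\eqref{eq:Fb} we can pass
to the limit. Thus $\ee^{-\ii tH_0}\phi$ and $\ee^{-\ii tH_0}v$ both solve the
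integral form of the GPE on $[0,t_\infty]$. They have the same initial value and
are bounded in $\Sigma$.

Such solutions coincide, by Kato's argument \cite{Kato,Cazenave}. Indeed, let $y$
be their difference, and let $\|y\|_*$ be its norm in
$L^\infty_tL^2_x\cap L^{8/3}_tL^4_x$ over a short interval $[0,t]$. The local
Strichartz estimates for $H_0$ and Eq.~\eqref{eq:Fb} give
$\|y\|_*\le CR'^2(t^{1/4}+t)\|y\|_*$. Hence $y=0$ on a short interval, and by
iteration on $[0,t_\infty]$. This contradicts
$\sup_{t\le t_n}\|\phi_n-v_n\|>\varepsilon$.
\end{proof}

\subsection{Proof of convergence}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Choose $R_1$ such that $\langle u,H_0u\rangle+1\le R_1^2$ whenever
$\|u\|_\Sigma\le R$, and put
\[
 R'=R_1+R+2TR_1+1,\qquad
 R''=R'\sup_{|t|\le T}\|\ee^{\ii tH_0}\|_{\Sigma\to\Sigma}.
\]
By Eq.~\eqref{eq:Fa} we may decrease $\varepsilon$ so that $|U(\psi)-U(u)|\le1$
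whenever $\|\psi\|_\Sigma,\|u\|_\Sigma\le R'$ and $\|\psi-u\|\le\varepsilon$. Take
$I$ and $\eta$ from Lemma~\ref{lem:stab}, and set $\tau=\eta/(T+1)$. None of these
choices depends on $N$.

Call an initial point \emph{exceptional} if, for some $i\in I$, the trajectory
$\phi(t)$ spends a total time greater than $\tau$ in $X_N(i,\tau,R'')$ before
$\min(T,T_*)$. By Eq.~\eqref{eq:liouville} and Markov's inequality, the exceptional
points have volume at most $(T/\tau)\sum_{i\in I}\vol X_N(i,\tau,R'')$. By
Propositions~\ref{prop:upper} and \ref{prop:lower}, their probability is at most
\begin{equation}
\label{eq:prob}
 \frac{T|I|}{\tau}\Bigl(\frac{CR''^8}{M\delta^8}\Bigr)^N
\end{equation}
for every $M\geq1$ and all sufficiently large $N$.

Now take an initial point that is neither exceptional nor in the null set of
Theorem~\ref{thm:exist}. Let $t_1$ be the supremum of the times $t\le T_R$ such
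that the variational solution exists on $[0,t]$ and satisfies
$\|\psi\|_\Sigma\le R'$ there. Theorem~\ref{thm:exist} gives $t_1<T_*$. On
$[0,t_1]$ we have $\|\phi\|_\Sigma\le R''$. For each $i\in I$ it follows that
$\|(1-P_\phi)e_i\|<\tau$ outside a set of times of measure at most $\tau$. So
Eq.~\eqref{eq:weak} holds, and Lemma~\ref{lem:stab} gives
$\|\psi-u\|\le\varepsilon$ on $[0,t_1]$.

Both evolutions conserve $E$ and start from the same state. Therefore, on
$[0,t_1]$,
\[
 \|\nabla\psi\|^2\le\langle\psi,H_0\psi\rangle
 =\langle u,H_0u\rangle+U(u)-U(\psi)\le R_1^2 .
\]
Equation \eqref{eq:virial} gives $\|x\psi\|\le R+2TR_1$, and hence
$\|\psi\|_\Sigma\le R'-1$. By continuity this forces $t_1=T_R$. Thus $p_N$ is
bounded by Eq.~\eqref{eq:prob}. Since $M$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of the Corollary]
Take $R=1+\sup_t\|u_0(t)\|_\Sigma$. By continuous dependence, $T_R=T$ for all data
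in a sufficiently small ball, and $\sup_t\|u-u_0\|_\Sigma\to0$ uniformly on the
ball as $\delta\to0$. Apply Theorem~\ref{thm:conv} with $\delta=\varepsilon=1/k$,
and choose an increasing sequence $N_k$ such that the bound \eqref{eq:prob} is at
most $\ee^{-N}$ for $N\ge N_k$. Put $\delta_N=1/k$ for $N_k\le N<N_{k+1}$.

Any sequence of nonexceptional solutions is then bounded by $R'$ in $\Sigma$ and
converges to $u_0$ in $L^2$, uniformly in $t$. By energy conservation and
Eq.~\eqref{eq:Fa}, also
$\langle\psi,H_0\psi\rangle\to\langle u_0,H_0u_0\rangle$ uniformly in $t$. Weak
convergence and convergence of norms imply strong convergence in the norm
$\|(1+H_0)^{1/2}\cdot\|$, which controls the $H^1$ norm. The convergence is uniform
in $t$ because $\{u_0(t)\}$ is compact in $\Sigma$.
\end{proof}

\subsection{Exceptional initial conditions}

Convergence of the initial wave functions alone does not imply convergence of the
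dynamics. Take $\gamma_\alpha=0$, $W=0$, and $\scatt>0$. Let $\psi^{(1)}$ be the
variational solution with one Gaussian and $\psi^{(1)}(0)=e_0$, on an interval
$[0,T]$. It does not solve the GPE, because $F(e_0)\propto\ee^{-3|x|^2/2}$ is not a
polynomial times $e_0$.

\begin{proposition}
\label{prop:bad}
For every $N$ and $\eta>0$ there is a variational solution with $N$ Gaussians on
$[0,T]$ such that $\sup_t\|\psi-\psi^{(1)}\|_\Sigma\le\eta$.
\end{proposition}

\begin{proof}
By induction it suffices to add one Gaussian to a given variational solution while
changing it arbitrarily little. For large $L$ we add
\[
 \chi=b\,L^{-11/8}\exp\Bigl(-\sum_\alpha s_\alpha x_\alpha^2/L\Bigr),\qquad
 b(0)=s_\alpha(0)=1 .
\]
Consider the times during which $b$ and the $s_\alpha$ stay within $1/2$ of $1$,
and the old parameters $\bm z$ stay in a fixed compact neighborhood of the given
trajectory. Let $\psi'$ be the sum of the old Gaussians. Then
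\[
 \|\chi\|_\Sigma=O(L^{-1/8}),\qquad\|\Delta\chi\|=O(L^{-13/8}),\qquad
 \|F(\psi'+\chi)-F(\psi')\|=O(L^{-11/8}).
\]
The four vectors $L^{5/8}\partial\chi/\partial b$ and
$L^{5/8}\partial\chi/\partial s_\alpha$ have a uniformly positive definite Gram
matrix, and their supremum norms are $O(L^{-3/4})$. Their scalar products with the
old tangent vectors, with $\Delta\psi'$, and with $F(\psi')$ are therefore
$O(L^{-3/4})$.

Read Eq.~\eqref{eq:tdvp} as a linear system for
$(\dot{\bm z},L^{-5/8}\dot b,L^{-5/8}\dot s)$. Up to $O(L^{-3/4})$, its matrix is
block diagonal and its right-hand side is the old one followed by four zeros. Hence
$\bm z$ obeys the old equations up to $O(L^{-3/4})$, while $\dot b$ and
$\dot s_\alpha$ are $O(L^{-1/8})$. By Gronwall's inequality, the assumed bounds
persist on $[0,T]$ for large $L$, and the new solution tends to the given one in
$C([0,T];\Sigma)$ as $L\to\infty$.
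\end{proof}

With $\eta=1/N$, the initial states converge to $e_0$ in $\Sigma$, but the
trajectories converge to the wrong limit. So the probabilistic statement of
Theorem~\ref{thm:conv} cannot be replaced by one that holds for all initial
parameters.

\section{Conclusion}
\label{sec:conclusion}

We have shown that the coupled Gaussian equations of Ref.~\cite{RMW} are, without
regularization, a convergent approximation of the time-dependent GPE with
long-range interactions. For each $N$, a breakdown at bounded kinetic energy has
probability zero. As $N\to\infty$, all initial conditions in any energy-norm ball,
apart from a superexponentially small fraction, reproduce the exact dynamics on
compact time intervals before collapse. The reason is that the flow preserves
volume, and that almost all of this volume is taken up by states whose tangent
space is nearly complete.

The results have limits. They concern states that are even in each coordinate and
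the ansatz with three independent widths per Gaussian; the reduced axial and
spherical forms are not covered. Theorem~\ref{thm:exist} does not prevent $K$ from
being badly conditioned. Theorem~\ref{thm:conv} gives no rate for the error in
terms of $N$, and it does not say whether a particular initialization, such as a
least-squares fit, is typical. A quantitative form of the convergence theorem, and
its extension to Gaussians with moving centers, remain open.

\end{document}
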